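# Sharp global boundedness of finite energy solutions under anisotropic, nonautonomous growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that finite energy solutions of $\operatorname{div}a(x,u,Du)=b(x,u,Du)$ with bounded Dirichlet data are bounded when the lower order terms grow like the pointwise Sobolev conjugate of a coercivity function $\Phi(x,\xi)$. This function may be both nonautonomous and fully anisotropic, and no $\Delta_2$ condition is needed. The main tool is a new Sobolev inequality for such $\Phi$. We also reach the endpoint at which the gradient term cancels the coercivity. For the $p$-Laplacian with critical growth, this endpoint is admissible if and only if $n\le 2p$. Counterexamples show that the results are sharp for power and double phase growth.

## 1. Known results and what is new

Let $\Omega\subset\mathbb R^n$ be bounded and open, $n\ge2$. Write $n'=n/(n-1)$ and $p^*=np/(n-p)$. We study
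$$\operatorname{div}a(x,u,Du)=b(x,u,Du)\quad\text{in }\Omega \tag{1}$$
with bounded boundary values.

Cupini and Marcellini [CM, Theorem 2.1] prove that solutions with $\int f(x,u,Du)\,dx<\infty$ are bounded. Their integrand $f\ge c|\xi|^p$ is convex in $\xi$, satisfies a two-sided $\Delta_2$ condition, and is almost increasing in $|u|$. Besides upper bounds on $a\cdot\xi$ and $ub$, their hypotheses amount to
$$a\cdot\xi\ge cf-C|u|^{p^*}-g(x),\qquad -b\operatorname{sgn}u\le C\big(f^{1-1/p^*}+|u|^{p^*-1}\big)+h(x), \tag{2}$$
with $g,h\in L^s$, $s>n/p$. (We quote the hypotheses in the form used in their proof, [CM, §4].) The growth allowed in $u$ depends only on $p$, however large $f$ is.

Growth adapted to the energy is known in the following settings.

* **Autonomous coercivity.** Building on Talenti [T] and Cianchi [C1], Barletta, Cianchi and Marino [BCM] treat isotropic coercivity $A(|\xi|)$. They allow the critical growth given by the Sobolev conjugate of $A$, and gradient terms controlled by $\theta A(|\xi|)/|u|$ with $\theta<1$. Alberico [Al] extends [C1] to autonomous anisotropic problems.
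* **Isotropic, nonautonomous coercivity.** Ho and Winkert [HW] and Ho, Kim and Winkert [HKW] allow critical growth for double phase and logarithmic double phase operators. They assume Lipschitz coefficients and exponents, and $q/p<1+1/n$. Missaoui, Bahrouni and Ounaies [MBO] treat a class of isotropic Musielak–Orlicz equations.

The sharp Sobolev inequalities divide in the same way. Cianchi [C2] treats $\Phi(\xi)$, and Cianchi and Diening [CD] treat $\Phi(x,|\xi|)$. For the special case $\sum_i|\xi_i|^{p_i(x)}$, see [CRR].

To our knowledge, the following results are new.

1. A Sobolev inequality with the pointwise Cianchi conjugate for general $\Phi(x,\xi)$, both anisotropic and nonautonomous (Theorem 1).
2. Boundedness at the corresponding critical growth, with unbounded data and a quantitative estimate (Theorem 2(i)).
3. The endpoint $\theta=1$, with the exact threshold $n\le2p$ in the power case (Theorems 2(ii) and 5(e)). This goes beyond [CM] and [BCM] already for the Laplacian.
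4. The exact range $q/p\le1+\alpha/n$ for boundedness in critical double phase problems with $C^{0,\alpha}$ weights (Proposition 4 and Theorem 5(b)).

We treat only the Dirichlet problem. Sharpness is proved for power and double phase growth, not for every $\Phi$.

## 2. Statements

### The coercivity function

Let $\Phi:\Omega\times\mathbb R^n\to[0,\infty)$ be measurable in $x$, and convex and even in $\xi$, with $\Phi(x,0)=0$. For $s\ge1$ put $K(x,s)=\{\xi:\Phi(x,\xi)\le s\}$. We assume that, for some $L\ge1$,

**(H0)** $B(0,1/L)\subset K(x,1)\subset B(0,L)$ for all $x\in\Omega$.

Let $\gamma(x,s)$ be the radius of a ball with the same volume as $K(x,s)$, and let $\gamma_0(x,s)$ be the inradius of $K(x,s)$. Set $\gamma(x,s)=s\gamma(x,1)$ for $0<s<1$. Define
$$T(x,s)=\Big(\int_0^s\Big(\frac{\gamma(x,\sigma)}{\sigma}\Big)^{n'}d\sigma\Big)^{1/n'},\qquad \Psi(x,t)=\sup\{s\ge0:T(x,s)\le t\}\in[0,\infty].$$
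An integration by parts shows that $\Psi(x,\cdot)$ is equivalent near infinity to the Sobolev conjugate of $\Phi(x,\cdot)$ defined in [C2]. The proofs do not use this fact.

By convexity, $K(x,s)\subset K(x,s')\subset(s'/s)K(x,s)$ for $1\le s\le s'$. Hence $\gamma$ and $\gamma_0$ are continuous in $s$, and $\gamma/s$ is nonincreasing. So $T(x,\cdot)$ is concave, $\Psi(x,\cdot)$ is convex, and both vanish at $0$. Moreover,
$$s^{-1/n}\gamma(x,s)\le T(x,s),\qquad \Psi(x,t)\ge (t/L)^{n'},\qquad \Psi(x,t)\le(Lt)^{n'}\ \text{ if }t\le 1/L. \tag{3}$$

The length scale attached to the energy density $s\ge1$ is
$$r(x,s)=s^{-1/n}\chi(x,s),\qquad \chi(x,s)=\max_{1\le\sigma\le s}\frac{\gamma(x,\sigma)}{\gamma_0(x,\sigma)}\ge1 .$$
We call $\Phi$ **admissible** if it satisfies (H0) and either is independent of $x$ or satisfies both of the following conditions.

**(H1)** If $x,y\in\Omega$, $s\ge1$ and $|x-y|\le r(x,s)/L$, then $L^{-1}K(x,s)\subset K(y,s)\subset LK(x,s)$.

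**(H2)** For some $\kappa\in(0,1/n]$, we have $r(x,s')\le L(s/s')^\kappa r(x,s)$ whenever $x\in\Omega$ and $1\le s\le s'$.

For isotropic $\Phi$ we have $r=s^{-1/n}$. Then (H2) is automatic, and (H0), (H1) follow from the standard conditions (A0), (A1) used in [CD].

**Theorem 1.** *Let $\Phi$ be admissible. There are $S\ge1$ and $\ell_*\in(0,1]$, depending only on $n,L,\kappa$, with the following property. If $0<\ell\le\ell_*$, $v\in W^{1,1}_0(\Omega)$ and*
$$\mathcal E(v):=\int_{\{Dv\ne0\}}\big(1+\Phi(x,Dv)\big)\,dx\le\ell^n,$$
*then*
$$\int_\Omega\Psi\Big(x,\frac{|v|}{S\ell}\Big)dx\le\ell^n .$$

Applying this to $(\varepsilon|v|-1)_+$, where $\int\Phi(x,Dv)\le1$ and $\varepsilon$ is small, gives the norm inequality $\|v\|_{L^\Psi}\le C\|Dv\|_{L^\Phi}$.

### The equation

Let $a$, $b$ and $f\ge0$ be Carathéodory functions. A **finite energy solution** of (1) with bounded boundary values is a function $u\in W^{1,1}(\Omega)$ with $f(x,u,Du)\in L^1(\Omega)$ and the following property. For some $\bar k>0$ and all $k\ge\bar k$, the function $\varphi_k=(|u|-k)_+\operatorname{sgn}u$ lies in $W_0^{1,1}(\Omega)$ and
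$$\int_\Omega\big(a(x,u,Du)\cdot D\varphi_k+b(x,u,Du)\varphi_k\big)\,dx=0, \tag{4}$$
with integrable integrand. The solutions considered in [CM] have these properties; see [CM, §4.1].

We assume that, for a.e. $x$, all $\xi$ and all $|u|\ge\bar k$,
$$\begin{aligned} f&\ge\Phi(x,\xi),\\ a\cdot\xi&\ge f-\Psi(x,\lambda|u|)-g(x),\\ -ub&\le\theta f+\Psi(x,\lambda|u|)+g(x)+h(x)|u|. \end{aligned} \tag{5}$$
Here $\lambda\ge1$ is arbitrary and $\theta\ge0$. The measurable data $g,h\ge0$ satisfy the following condition.

**(D)** For each $\Lambda\ge1$ there is a nonincreasing integrable function $\omega_\Lambda:[1,\infty)\to[0,\infty)$ such that
$$\int_\Omega\sup_{t\ge\tau}\big(\Lambda g+\Lambda\ell th-\Psi(x,t)\big)_+dx\le\ell^n\qquad\text{whenever }\tau\ge1,\ \ \omega_\Lambda(\tau)<\ell\le1 .$$

Only large $\tau$ matter, since one may take $\omega_\Lambda\le1$ with equality on a bounded interval. By (3), bounded data always satisfy (D). Lemma 8 gives Lorentz and Zygmund criteria.

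**Theorem 2.** *Let $\Phi$ be admissible, assume (5) and (D), and let $u$ be a finite energy solution.*

*(i) If $\theta<1$, then $u\in L^\infty(\Omega)$. More precisely, there are $\varepsilon_0,C>0$, depending only on $n,L,\kappa,\lambda,\theta$ and the functions $\omega_\Lambda$, such that*
$$\|u\|_\infty\le 8k+C\quad\text{for every }k\ge\bar k\text{ with }\int_{\{|u|>k\}}\big(1+f(x,u,Du)\big)dx\le\varepsilon_0 .$$

*(ii) If $\theta=1$, then $u\in L^\infty(\Omega)$ provided that, for some $q\ge n$ with $q>2$,*
$$\Psi(x,t)\le C(t/t')^q\,\Psi(x,t')\qquad\text{for }x\in\Omega,\ 1\le t\le t'. \tag{6}$$

In the setting of [CM], this gives the following result.

**Corollary 3.** *Let $1<p<n$ and $f\ge c|\xi|^p$. Suppose that, for large $|u|$,*
$$a\cdot\xi\ge f-C|u|^{p^*}-g,\qquad -ub\le\theta f+C|u|^{p^*}+h|u|,$$
*where $g\in L^{n/p,\,1/p}(\Omega)$ and $h\in L^{n/p,\,1/(p-1)}(\Omega)$. If $\theta<1$, or if $\theta=1$ and $n\le2p$, then every finite energy solution is bounded.*

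*For $p=n$, the same holds for all $\theta\le1$, with $\exp(C|u|^{n'})$ in place of $C|u|^{p^*}$ and with $g,h\in L(\log L)^\beta$, $\beta>n-1$.*

Young's inequality gives $C|u|f^{1-1/p^*}\le\varepsilon f+C_\varepsilon|u|^{p^*}$. So, after multiplying $f$ by a constant, (2) is a special case with $\theta$ arbitrarily small. Corollary 3 therefore contains [CM, Theorem 2.1], the case $p>n$ being Morrey's embedding. It needs no convexity, $\Delta_2$ condition or monotonicity of $f$.

In the next statement, $\approx$ means comparable up to multiplicative constants, $0<\alpha\le1$, and $0\le\mu\in C^{0,\alpha}(\overline\Omega)$. Variable exponents are log-Hölder continuous on $\overline\Omega$.

**Proposition 4.** *The following functions are admissible, and the formulas for $\Psi$ hold for $t\ge1$.*

*(a) $\Phi=|\xi|^{p(x)}+\mu(x)|\xi|^{q(x)}$, with $1\le p\le q\le(1+\frac\alpha n)p$ and $\sup q<n$. Here $\Psi\approx t^{p^*}+\mu^{q^*/q}t^{q^*}$.*

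*(b) $\Phi=\sum_i|\xi_i|^{p_i(x)}$, with $p_i\ge1$, $\sup\bar p<n$ and $\inf(\bar p^{\,*}-\max_ip_i)>0$, where $n/\bar p=\sum_i1/p_i$. Here $\Psi\approx t^{\bar p^{\,*}(x)}$.*

*(c) $\Phi=|\xi|^p+\mu(x)|\xi_1|^q$, with constants $1\le p\le q\le(1+\frac\alpha n)p$ and $\bar p<n$, where $n/\bar p=(n-1)/p+1/q$. Here $\Psi\approx t^{p^*}+(\mu^{1/(nq)}t)^{\bar p^{\,*}}$.*

**Theorem 5 (sharpness).** *Let $1<p<n$. In each case below there is an unbounded finite energy solution $u\ge0$ on a ball centred at $0$, constant on the boundary.*

*(a) $0\le-\Delta_pu\le G(u)$, for any prescribed continuous nondecreasing $G\ge0$ with $\limsup_{t\to\infty}G(t)/t^{p^*-1}=\infty$.*

*(b) $0\le-\operatorname{div}(|Du|^{p-2}Du+\mu|Du|^{q-2}Du)\le\mu^{q^*/q}u^{q^*-1}$ for a suitable $0\le\mu\in C^{0,\alpha}$, whenever $(1+\frac\alpha n)p<q<n$.*

*(c) $-\Delta_pu=h$, for any radially nonincreasing $0\le h\in L^{(p^*)'}\setminus L^{n/p,\,1/(p-1)}$. Likewise $\operatorname{div}a(x,Du)=0$ for some $a$ with $a\cdot\xi\ge|\xi|^p-g$, for any radially nonincreasing $0\le g\in L^1\setminus L^{n/p,\,1/p}$.*

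*(d) $-\Delta_pu=\theta|Du|^p/u$, for any $\theta>1$.*

*(e) $-\Delta_pu=|Du|^p/u+c(x)u^{p^*-1}$ with $c$ positive and bounded, whenever $n>2p$.*

## 3. Proof of Theorem 1

Symmetrization does not respect the dependence on $x$, and Riesz potentials do not see the anisotropy. We instead average over convex bodies whose shape is chosen separately at each level of $v$. The first lemma adapts an argument of Coulhon and Saloff-Coste [CS].

**Lemma 6.** *There is $c_n$ with the following property. Let $K$ be a symmetric convex body with volume radius $\gamma$, inradius $\gamma_0$ and gauge $\|\cdot\|_K$. Let $V>0$, and let $U,U'$ be measurable sets with $U+\overline B(0,c_nV^{1/n}\gamma/\gamma_0)\subset U'$. If $w\in W^{1,1}(\mathbb R^n)$, $\delta>0$, $0\le w\le\delta$ and $|\{w>0\}\cap U'|\le V$, then*
$$\delta\,|\{w=\delta\}\cap U|\le c_nV^{1/n}\gamma\int_{U'}\|Dw\|_K\,dy .$$

*Proof.* By John's ellipsoid theorem, the polar body satisfies $|K^\circ|\ge n^{-n/2}|B(0,1)|\gamma^{-n}$. Thus $Q=\frac12c_nV^{1/n}\gamma K^\circ$ has $|Q|\ge2V$ for a suitable $c_n$. Also $K^\circ\subset\overline B(0,1/\gamma_0)$, so $U+Q\subset U'$.

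For $y\in U$, the mean of $w$ over $y+Q$ is therefore at most $\delta/2$. Hence
$$\frac\delta2|\{w=\delta\}\cap U|\le\frac1{|Q|}\int_Q\int_U|w(y)-w(y+z)|\,dy\,dz\le\int_{U'}\sup_{z\in Q}|Dw(y)\cdot z|\,dy .$$
The supremum equals $\frac12c_nV^{1/n}\gamma\|Dw\|_K$. ∎

Since $\Phi$ is even, we may assume $v\ge0$. Extend $v$ by zero and set
$$A_t=\{v>t\},\qquad d\nu=(1+\Phi(y,Dv))\mathbf 1_{\{Dv\neq0\}}\,dy .$$
Then $\nu(\mathbb R^n)\le\ell^n$. By convexity, $\|\xi\|_{K(y,\sigma)}\le1+\Phi(y,\xi)/\sigma$. Together with (H0) and the Gagliardo–Nirenberg inequality, this gives
$$\|v\|_{n'}\le\|Dv\|_1\le L\ell^n. \tag{7}$$
Constants in this section depend only on $n,L,\kappa$. We first assume (H1) and (H2), and treat autonomous $\Phi$ at the end.

Put $R=r/L^2$. If $x,y\in\Omega$ and $|x-y|\le R(x,s)$, then (H2) gives $|x-y|\le r(x,\sigma)/L$ for all $\sigma\in[1,s]$. By (H1), such $x,y$ satisfy
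$$K(y,\sigma)\subset LK(x,\sigma)\ \ (1\le\sigma\le s),\qquad T(x,s)\le LT(y,s),\qquad L^{-2}\le\frac{R(y,s)}{R(x,s)}\le L^2. \tag{8}$$
Set $C_0=L+c_nL/(1-2^{-\kappa})$ and $\ell_*=1/(2C_0L^2)$.

**Lemma 7.** *There is $C_1$ such that, for $x\in\Omega$, $s\ge1$ and $t\ge C_1\ell\,T(x,s)$,*
$$s\,|A_t\cap B(x,\ell r(x,s))|\le\nu\big(B(x,C_0\ell r(x,s))\big).$$

*Proof.* **Step 1: balls and levels.** For $j\ge0$ put
$$s_j=\min\{2^j,s\},\quad V_j=2^{-j}\ell^n,\quad d_j=c_nV_j^{1/n}\chi(x,s_j),\quad \rho_j=\ell r(x,s)+\sum_{i\ge j}d_i,$$
and let $B_j=B(x,\rho_j)$. For $i\ge j$, (H2) and $\kappa\le 1/n$ give
$$d_i=c_n\ell\,(s_i/2^i)^{1/n}r(x,s_i)\le c_nL\ell\,2^{-(i-j)\kappa}r(x,s_j).$$
Also $r(x,s)\le Lr(x,s_j)$. Therefore
$$\rho_j\le C_0\ell r(x,s_j)\le R(x,s_j). \tag{9}$$

Define
$$t_0=L\ell,\qquad t_{j+1}=\inf\{t\ge t_j:|A_t\cap B_{j+1}|\le V_{j+1}\}.$$
By (7) and right continuity, $|A_{t_j}\cap B_j|\le V_j$ for all $j$. Put
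$$\delta_j=t_{j+1}-t_j,\qquad \nu_j=\nu(B_j\cap\{t_j<v<t_{j+1}\}).$$
The strips are disjoint, so $\sum_j\nu_j\le\ell^n$.

If $\delta_j>0$, then $|\{v\ge t_{j+1}\}\cap B_{j+1}|\ge V_j/2$. Apply Lemma 6 with $w=\min\{(v-t_j)_+,\delta_j\}$, $U=B_{j+1}$, $U'=B_j$ and $K=K(x,\sigma)$, where $1\le\sigma\le s_j$. By (8) and (9),
$$\int_{B_j}\|Dw\|_K\le L(V_j+\nu_j/\sigma).$$
We conclude that
$$\delta_j\le4c_nL\,V_j^{1/n}\gamma(x,\sigma)\qquad\text{whenever }1\le\sigma\le s_j\text{ and }\nu_j\le\sigma V_j. \tag{10}$$

**Step 2: the indices with $2^j\le s$.** Let $J$ be the least integer with $2^J>s$. For $j<J$, let $i(j)$ be the least integer $i\ge0$ with $\nu_j\le2^iV_j$. Since $\nu_j\le\ell^n=2^jV_j$, we have $i(j)\le j$. So (10) applies with $\sigma=2^{i(j)}$.

Let $I$ be the set of values taken by $i(\cdot)$. For $i\in I$, let $j_i$ be the first index with $i(j_i)=i$. Summing a geometric series gives $\sum_{i(j)=i}V_j^{1/n}\le CV_{j_i}^{1/n}$. For $i\ge1$, minimality gives $2^iV_{j_i}\le2\nu_{j_i}$. Hence $\sum_{i\in I}2^iV_{j_i}\le3\ell^n$. By Hölder's inequality,
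$$\sum_{j<J}\delta_j\le C\sum_{i\in I}(2^iV_{j_i})^{1/n}\,2^{-i/n}\gamma(x,2^i)\le C\ell\Big(\sum_{0\le i<J}2^i\Big(\frac{\gamma(x,2^i)}{2^i}\Big)^{n'}\Big)^{1/n'}\le C\ell\,T(x,s).$$
The last step uses that $\gamma(x,\sigma)/\sigma$ is nonincreasing.

**Step 3: the remaining indices.** Fix any $m>\nu(B(x,C_0\ell r(x,s)))$, and let $j^*$ be the first $j\ge J$ with $sV_j\le m$. For $J\le j<j^*$, (9) gives $\nu_j\le m<sV_j$. Thus (10) applies with $\sigma=s$, and by (3),
$$\sum_{J\le j<j^*}\delta_j\le C\ell s^{-1/n}\gamma(x,s)\le C\ell\,T(x,s).$$
Since $T(x,s)\ge1/L$, we obtain $t_{j^*}\le C_1\ell\,T(x,s)$ with $C_1$ independent of $m$. Moreover $s|A_{t_{j^*}}\cap B_{j^*}|\le m$, and $B_{j^*}\supset B(x,\ell r(x,s))$. Letting $m$ decrease to its lower bound proves the lemma. ∎

### The weak type estimate

We claim that, for some $C_3\ge1$,
$$\int_{\{v>C_3\ell\tau\}}\Psi(x,\tau)\,dx\le C_3\ell^n\qquad\text{for all }\tau>0. \tag{11}$$
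For $\tau\le1/L$, this follows from (3) and (7). The case $1/L<\tau<L$ follows from the case $\tau=L$ after enlarging $C_3$. So let $\tau\ge L$.

Fix $N\ge1$ and put $\psi(y)=\min\{\Psi(y,\tau),N\}$. Then $\psi\ge1$ and $T(y,\psi(y))\le\tau$. Define
$$\zeta(x)=\inf_{y\in\Omega}\big\{|x-y|+R(y,\psi(y))\big\}.$$
This function is $1$-Lipschitz and bounded on $\Omega$. It satisfies $N^{-1/n}L^{-2}\le\zeta(x)\le R(x,\psi(x))$. Since $R(x,\cdot)$ is continuous and tends to $0$, there is $s_x\ge1$ with $R(x,s_x)=\zeta(x)$.

With $C_2=(2L^3)^{1/\kappa}$, condition (H2) shows that, for $\sigma,\sigma'\ge1$,
$$R(y,\sigma)\le2L^2R(y,\sigma')\quad\Longrightarrow\quad\sigma'\le C_2\sigma. \tag{12}$$
We use this twice.

First, $R(y,\psi(y))$ has a positive lower bound. So a point $y$ that nearly attains the infimum defining $\zeta(x)$ satisfies $|x-y|\le\zeta(x)$ and $R(y,\psi(y))\le2\zeta(x)$. By (8), $2\zeta(x)\le2L^2R(y,s_x)$. Hence $s_x\le C_2\psi(y)$. By (8) and the concavity of $T$,
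$$T(x,s_x)\le LC_2\tau .$$

Second, if $z\in\Omega$ and $|z-x|\le\zeta(x)/2$, then
$$R(z,s_x)\le L^2\zeta(x)\le2L^2\zeta(z)\le2L^2R(z,\psi(z)).$$
Hence $\psi(z)\le C_2s_x$.

Put $\eta=L^2\ell$, so that $C_0\eta\le1/2$, and put $t=C_1C_2L\ell\tau$. Lemma 7 with $s=s_x$ now gives
$$\int_{A_t\cap B(x,\eta\zeta(x))}\psi\,dz\le C_2\,\nu\big(B(x,C_0\eta\zeta(x))\big)\qquad(x\in\Omega). \tag{13}$$

By Vitali's lemma, countably many balls $B(x_i,\eta\zeta(x_i))$ cover $\Omega$, while the concentric balls of one fifth the radius are disjoint. If $z\in B(x_i,C_0\eta\zeta(x_i))$, then $\frac12\zeta(x_i)\le\zeta(z)\le\frac32\zeta(x_i)$. Comparing volumes, the enlarged balls have overlap bounded in terms of $n$ and $C_0$. Summing (13) and letting $N\to\infty$ proves (11).

If $\Phi$ is independent of $x$, run the proof of Lemma 7 with every ball replaced by $\mathbb R^n$. Then (8) and (9) are not needed. The result is $s|A_t|\le\ell^n$ for $t\ge C_1\ell\,T(s)$. Taking $s=\min\{\Psi(\tau),N\}$ and letting $N\to\infty$ gives (11) in this case too.

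By the convexity of $\Psi$, (11) implies, with $C_4=C_3^2$,
$$\int_{\{v>t\}}\Psi\Big(x,\frac t{C_4\ell}\Big)dx\le\ell^n\qquad(t>0). \tag{14}$$

### Conclusion

We use Maz'ya's truncation argument [M]. For $i\in\mathbb Z$ let $v_i=\min\{(v-2^i)_+,2^i\}$ and $\ell_i^n=\mathcal E(v_i)$. Then $\sum_i\ell_i^n\le\ell^n$.

On $D_i=\{2^{i+1}<v\le2^{i+2}\}$ we have $v_i>2^{i-1}\ge v/8$. If $\ell_i=0$, then $v_i=0$ and $D_i$ is null. Otherwise (14), applied to $v_i$ and $\ell_i$, gives
$$\int_{D_i}\Psi\Big(x,\frac v{8C_4\ell}\Big)dx\le\int_{\{v_i>2^{i-1}\}}\Psi\Big(x,\frac{2^{i-1}}{C_4\ell_i}\Big)dx\le\ell_i^n .$$
Summing over $i$ proves Theorem 1 with $S=8C_4$. ∎

## 4. Proof of Theorem 2

Now write $A_k=\{|u|>k\}$, $f=f(x,u,Du)$ and $W=\Psi(x,\lambda|u|)+g$. Define
$$E(k)=\int_{A_k}(1+f)\,dx,\qquad M(k)=\int_{A_k}\big(W+h\,(|u|-k)\big)\,dx\in[0,\infty].$$
Both functions are nonincreasing, and $E(k)\to0$ as $k\to\infty$.

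Let $k\ge\max\{\bar k,L\}$. On $A_k$, (5) gives
$$a\cdot Du+b\varphi_k\ge f-W-\frac{|u|-k}{|u|}(\theta f+W)-h\,(|u|-k).$$
Also $W\ge1$ on $A_k$, by (3). So for $\theta\le1$, (4) yields
$$\int_{A_k}(1+f)\Big(1-\theta+\frac{\theta k}{|u|}\Big)dx\le3M(k). \tag{15}$$

### Proof of (i)

For $\theta<1$, (15) gives
$$E(k)\le C_*M(k) \tag{16}$$
with $C_*=3/(1-\theta)$. The following iteration of De Giorgi type uses the equation only through (16).

Choose $N,\Lambda\ge1$ with $C_*(2\lambda/N+2S/\Lambda)\le2^{-n}$. Put
$$\tau_j=2+|\{\tau\ge1:\omega_\Lambda(\tau)\ge2^{-j}\}|.$$
Then $\omega_\Lambda(\tau_j)<2^{-j}$ and $\sum_{j\ge0}2^{-j}\tau_j\le4+2\int_1^\infty\omega_\Lambda$. Fix $J$ with $2^{-J}\le\min\{\ell_*,1/(SN)\}$, and put $\varepsilon_0=2^{-Jn}$.

Given $k\ge\bar k$ with $E(k)\le\varepsilon_0$, define
$$k_J=\max\{k,L\},\qquad k_{j+1}=k_j+S2^{-j}(Nk_j+\tau_j)\quad(j\ge J).$$
We show by induction that $E(k_j)\le2^{-jn}$. Suppose this holds for $j$, and set
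$$\ell=2^{-j},\qquad \tau=Nk_j+\tau_j,\qquad z=\frac{(|u|-k_j)_+}{S\ell}.$$
Theorem 1 gives $\int_\Omega\Psi(x,z)\le\ell^n$.

On $A_{k_{j+1}}$ we have $z>\tau$, so $|u|=k_j+S\ell z\le2z/N$. By convexity, on this set
$$\Psi(x,\lambda|u|)\le\frac{2\lambda}N\Psi(x,z).$$
On the same set,
$$g+h\,(|u|-k_{j+1})\le S(g+\ell zh)\le\frac S\Lambda\Big[\Psi(x,z)+\sup_{t\ge\tau}\big(\Lambda g+\Lambda\ell th-\Psi(x,t)\big)_+\Big].$$
Since $\omega_\Lambda(\tau)<\ell$, (D) and (16) give
$$E(k_{j+1})\le C_*\Big(\frac{2\lambda}N+\frac{2S}\Lambda\Big)\ell^n\le2^{-(j+1)n}.$$
This completes the induction.

Finally, $\prod_{j\ge J}(1+SN2^{-j})\le \exp(2)<8$. Hence
$$k_\infty:=\sup_jk_j\le8\Big(k_J+S\sum_{j\ge J}2^{-j}\tau_j\Big)\le8k+C.$$
Since $|A_{k_\infty}|\le E(k_j)\to0$, part (i) follows.

### Proof of (ii)

For $\theta=1$, (15) controls only one dyadic strip at a time:
$$e(k):=\int_{\{k<|u|\le2k\}}(1+f)\,dx\le6M(k). \tag{17}$$
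We show that (16) nevertheless holds for all large $k$.

Let $v=\min\{(|u|-k)_+,k\}$ and $\ell=e(k)^{1/n}$. If $\ell=0$, then $v=0$ and $u$ is bounded. So assume $\ell>0$. Note that $\ell\to0$ as $k\to\infty$. For large $k$, Theorem 1 gives
$$\int_{A_{2k}}\Psi\Big(x,\frac k{S\ell}\Big)dx\le\ell^n. \tag{18}$$
By (6) and $q\ge n$,
$$\int_{A_{2k}}\Psi(x,4\lambda k)\,dx\le C\ell^{q+n}\le Ce(k)^2. \tag{19}$$

To estimate the data, fix $\beta$ with $1/n<\beta<1-1/q$, which is possible because $q>2$. Put $\tau=k^\beta/\ell$. Since $\omega_1$ is nonincreasing and integrable, $\omega_1(\tau)<1/\tau$ for large $k$. Apply (D) with $\Lambda=1$, with $1/\tau$ in place of $\ell$, and with $t=\tau$. Using (6) and (18) as well, we get
$$\int_{A_{2k}}(g+h)\,dx\le\tau^{-n}+\int_{A_{2k}}\Psi(x,\tau)\,dx\le C\big(k^{-\beta n}+k^{-(1-\beta)q}\big)\ell^n\le Ck^{-1-\varepsilon}e(k)$$
for some $\varepsilon>0$. Together with (19), this gives
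$$\int_{\{2k<|u|\le4k\}}(W+h|u|)\,dx\le C\big(e(k)+k^{-\varepsilon}\big)e(k).$$
Replace $k$ by $2^ik$ and sum over $i\ge0$:
$$M(2k)\le C\big(E(k)+k^{-\varepsilon}\big)\sup_{i\ge0}e(2^ik).$$
In particular, $M$ is finite at large levels. By (17), the supremum is at most $6M(k)$. Hence $M(2k)\le\frac12M(k)$ for all large $k$, and
$$E(k)=\sum_{i\ge0}e(2^ik)\le6\sum_{i\ge0}M(2^ik)\le12M(k).$$
This is (16) with $C_*=12$. The iteration in (i), started at a sufficiently high level, shows that $u$ is bounded. ∎

## 5. The data condition and the models

Recall that on a bounded set, $0\le g\in L^{P,Q}$ if and only if $\sum_{i\ge0}\big(2^i|\{g>2^i\}|^{1/P}\big)^Q<\infty$.

**Lemma 8.** *Condition (D) holds in each of the following cases, where the lower bound on $\Psi$ is assumed for all $x$ and all $t\ge t_0$.*

*(a) $1<p<n$, $\Psi(x,t)\ge ct^{p^*}$, $g\in L^{n/p,\,1/p}$ and $h\in L^{n/p,\,1/(p-1)}$.*

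*(b) $\Psi(x,t)\ge\exp(ct^{n'})$ and $g,h\in L(\log L)^\beta$ with $\beta>n-1$.*

*Proof.* Fix $\Lambda$ and let $\tau$ be large. We use one half of $\Psi$ against $g$ and the other half against $h$.

(a) Put $q=p^*$, $G(y)=\int_{\{g>y\}}g$ and $H(y)=\int_{\{h>y\}}h^{q'}$. With $c_1=c/(2\Lambda)$, the integral in (D) is at most
$$\Lambda G(c_1\tau^q)+C'\ell^{q'}H(c_1\tau^{q-1}/\ell). \tag{20}$$

We use the discrete Hardy inequality
$$\sum_{i\ge0}2^{i\sigma}\Big(\sum_{j\ge i}y_j\Big)^\rho\le C\sum_{i\ge0}2^{i\sigma}y_i^\rho\qquad(\sigma,\rho>0,\ y_j\ge0).$$
It follows from $\sum_{j\ge i}y_j\le C\sup_{j\ge i}2^{(j-i)\sigma/(2\rho)}y_j$. Since $\frac1q+\frac1n=\frac1p$ and $\frac1{q-1}+\frac{q'p'}n=\frac1{p-1}$, it gives
$$\sum_i2^{i/q}G(2^i)^{1/n}\le C\sum_i2^{i/p}|\{g>2^i\}|^{1/n}<\infty,$$
$$\sum_i2^{i/(q-1)}H(2^i)^{p'/n}\le C\sum_i2^{i/(p-1)}|\{h>2^i\}|^{p'/n}<\infty .$$

By the first estimate, the nonincreasing function $\omega^{(1)}(\tau)=(2\Lambda G(c_1\tau^q))^{1/n}$ is integrable at infinity. The first term of (20) is at most $\ell^n/2$ when $\ell>\omega^{(1)}(\tau)$.

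Let $\omega^{(2)}(\tau)$ be the supremum of those $\ell\in(0,1]$ for which the second term of (20) exceeds $\ell^n/2$, with $\sup\emptyset=0$. This function is nonincreasing. For such an $\ell$, choose $i\ge0$ with $2^i\le c_1\tau^{q-1}/\ell<2^{i+1}$. Since $q'<n$,
$$\ell\le l_i:=(2C'H(2^i))^{1/(n-q')},\qquad \tau\le C(2^il_i)^{1/(q-1)}.$$
Thus $\omega^{(2)}(\tau)\le\sum_il_i\mathbf 1_{\{\tau\le C(2^il_i)^{1/(q-1)}\}}$. Using $q'/(n-q')=p'/n$, we obtain
$$\int^\infty\omega^{(2)}\,d\tau\le C\sum_i2^{i/(q-1)}l_i^{q'}\le C\sum_i2^{i/(q-1)}H(2^i)^{p'/n}<\infty .$$
Take $\omega_\Lambda=\omega^{(1)}+\omega^{(2)}$ for large $\tau$.

(b) If $t\ge\tau$ and $\Lambda\ell th>\frac12\exp(ct^{n'})$, then $h>\exp(ct^{n'}/2)$, and so $t\le C(\log h)^{1/n'}$. With $y=\exp(c\tau^{n'}/2)$, the integral in (D) is therefore at most
$$\Lambda\int_{\{g>y\}}g+C\ell\int_{\{h>y\}}h(\log h)^{1/n'}\le C\tau^{-\beta n'}+C\ell\,\tau^{1-\beta n'}.$$
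Take $\omega_\Lambda=C\tau^{-\beta n'/n}+C\tau^{-(\beta n'-1)/(n-1)}$. It is integrable because $\beta n'>n$. ∎

**Proof of Corollary 3.** Take $\Phi=c|\xi|^p$. If $p<n$, then $\Psi\approx t^{p^*}$ for $t\ge1$. When $n\le2p$ we have $p^*\ge n$ and $p^*>2$, so (6) holds with $q=p^*$. If $p=n$, then $\Psi=\exp(c't^{n'}-1)$ for large $t$, and (6) holds for every $q$. In both cases (5) holds for large $\lambda$ and $\bar k$. Apply Lemma 8 and Theorem 2. ∎

**Proof of Proposition 4.** Condition (H0) is clear. In (a) and (c), put $m(x,s)=(1+\mu s^{q/p-1})^{1/q}$.

(a) Here $r=s^{-1/n}$ and $\gamma\approx s^{1/p}/m$. Let $|x-y|\le s^{-1/n}$. By log-Hölder continuity, $s^{1/p}$ and $s^{q/p}$ take comparable values at $x$ and $y$. Also $|\mu(x)-\mu(y)|s^{q/p-1}\le C$. So $m^q$ takes comparable values at $x$ and $y$. Since $1\le m^q\le Cs$, log-Hölder continuity gives the same for $m$. This proves (H1).

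(b) The body $K(x,s)$ is comparable to the box with half-sides $s^{1/p_i(x)}$. Hence
$$\gamma\approx s^{1/\bar p},\qquad r\approx s^{1/\bar p^{\,*}-1/\max_ip_i}.$$
The last exponent is uniformly negative, which gives (H2). Log-Hölder continuity then gives (H1).

(c) The body $K(x,s)$ is comparable to the box with half-sides $s^{1/p}/m,\,s^{1/p},\dots,s^{1/p}$. Hence
$$\gamma\approx s^{1/p}m^{-1/n},\qquad r\approx s^{-1/n}m^{1/n'}.$$
For $s'\ge s$ we have $m(x,s')\le(s'/s)^{1/n}m(x,s)$, so (H2) holds with $\kappa=1/n^2$. If $|x-y|\le r(x,s)/L$ and $L$ is large, then
$$|m(x,s)^q-m(y,s)^q|\le CL^{-\alpha}m(x,s)^{\alpha/n'}\le\tfrac12m(x,s)^q .$$
This proves (H1).

In all three cases, $s^{-1/n-\varepsilon}\gamma$ is almost increasing in $s$ for some $\varepsilon>0$. Thus $T\approx s^{-1/n}\gamma$ for $s\ge1$. Inverting gives the formulas for $\Psi$. ∎

## 6. Proof of Theorem 5

Write $\rho=|x|$.

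**Parts (a) and (b).** We work in the unit ball, with radii $r_1\le1/2$ and $r_{i+1}\le r_i/4$ to be chosen. Put
$$t_i=2^{-i}r_i^{-n/p^*},\qquad U_i=\{5r_i/8<\rho<7r_i/8\},\qquad H=A\sum_it_i^{p-1}r_i^{-p}\mathbf 1_{U_i},$$
where $A$ is a constant fixed below. In (a) let $\mu=0$. In (b) let
$$\mu=\operatorname{dist}\Big(\rho,\ \mathbb R\setminus\bigcup_i(r_i/2,r_i)\Big)^\alpha .$$
In both cases $\mu\in C^{0,\alpha}$, and $\mu=0$ for $r_i\le\rho\le2r_i$.

Let $Y(\rho)=\rho^{1-n}\int_0^\rho H\sigma^{n-1}d\sigma$. The $i$-th term of $H$ has $L^{(p^*)'}$ norm at most $C2^{-i(p-1)}$. Its contribution to $Y$ is at most $Ct_i^{p-1}r_i^{n-p}\rho^{1-n}\mathbf 1_{\{\rho>r_i/2\}}$, whose $L^{p'}$ norm is also at most $C2^{-i(p-1)}$. Hence $H\in L^{(p^*)'}$ and $Y\in L^{p'}$.

Define a radial function $u$ by
$$u(1)=0,\qquad u'\le0,\qquad |u'|^{p-1}+\mu|u'|^{q-1}=Y.$$
Its energy density is $|u'|Y\le Y^{p'}\in L^1$. It solves the equation with right-hand side $H$ against all test functions in $W^{1,p}_0$.

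On $(r_i,2r_i)$ we have $|u'|^{p-1}=Y\ge c(n)A(t_i/r_i)^{p-1}$. Taking $A=1/c(n)$ gives $u\ge t_i$ on $B(0,r_i)$. We choose the radii so that $t_i\to\infty$, which makes $u$ unbounded.

In (a), $H=A2^{i(p^*-p)}t_i^{p^*-1}$ on $U_i$. By the hypothesis on $G$, we can choose $t_i$, and hence $r_i$, inductively so that this is at most $G(t_i)$. Then $H\le G(u)$.

In (b), on $U_i$ we have
$$Ht_i=A2^{-ip}r_i^{-n},\qquad \mu^{q^*/q}t_i^{q^*}\ge c\,2^{-iq^*}r_i^{-n-\varepsilon},\qquad\varepsilon=q^*\Big(\frac np-\frac{n+\alpha}q\Big)>0 .$$
So $H\le\mu^{q^*/q}u^{q^*-1}$ if the radii decrease fast enough.

**Part (c).** The assertion about $h$ is classical; compare [T]. The solution in $W_0^{1,p}$ is radial, with $|u'|^{p-1}\ge\rho h(\rho)/n$. The condition $h\notin L^{n/p,\,1/(p-1)}$ says precisely that $\int_0(\rho h)^{1/(p-1)}d\rho=\infty$.

For $g$, let $u=\int_\rho^1g^{1/p}d\sigma\in W_0^{1,p}(B(0,1))$. This is unbounded because $g\notin L^{n/p,\,1/p}$. The field
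$$a(x,\xi)=p'\big(|\xi|^{p-2}\xi-|Du(x)|^{p-2}Du(x)\big)$$
vanishes at $\xi=Du(x)$. Young's inequality gives $a\cdot\xi\ge|\xi|^p-g$.

**Parts (d) and (e).** For a radial function $u>0$ with $z=-\rho u'/u>0$,
$$-\Delta_pu-\theta\frac{|Du|^p}u=\frac{(uz)^{p-1}}{\rho^p}\Big[n-p-(p-1+\theta)z+(p-1)\frac{\rho z'}z\Big]. \tag{21}$$

For (d), take $u=\rho^{-\beta}$ with $\beta=(n-p)/(p-1+\theta)$. The bracket vanishes. Since $\theta>1$, we have $\beta<(n-p)/p$, so $u\in W^{1,p}$.

For (e), take $\theta=1$ and, on a small ball,
$$u=\rho^{-\beta}\big(\log\tfrac1\rho\big)^{-\beta/p},\qquad\beta=\frac{n-p}p .$$
(For $p=2$, $u^2$ is the singular profile of Aviles [Av].) Then $z\to\beta$ as $\rho\to0$, and the bracket in (21) equals $(\beta+o(1))/\log\frac1\rho$. Also $u^{p^*-p}=\rho^{-p}/\log\frac1\rho$. So (21) equals $c(x)u^{p^*-1}$, with $c(x)\to\beta^p$ as $x\to0$. Finally, $|Du|^p\approx\rho^{-n}(\log\frac1\rho)^{-\beta}$ is integrable exactly when $n>2p$.

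In both cases $\rho^{n-1}|u'|^{p-1}\to0$, so the equation holds across the origin. Its right-hand side is at most $C|Du|^{p-1}/\rho$. By Hardy's inequality, all test functions in $W^{1,p}_0$ are allowed. ∎
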